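\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,wide,labelindent=0pt,itemsep=3pt,topsep=3pt}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\opp}{\mathsf{op}}
\newcommand{\monoto}{\rightarrowtail}
\newcommand{\epito}{\twoheadrightarrow}

\begin{document}

\title{Terminal Coalgebras via Minimal Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{terminal coalgebra, finitary functor, descending chain condition, support}

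\begin{abstract}
  Ad\'amek, Milius, and Moss extended Worrell's theorem from sets to locally finitely
  presentable categories with a descending chain condition: if a finitary endofunctor
  preserves nonempty binary intersections, then $\omega+\omega$ iterations produce its
  terminal coalgebra. We give a short proof of this theorem. Convergence is expressed as one
  inclusion between subobjects of the $\omega$th iterate, and that inclusion is verified by
  choosing a minimal support of an element. The argument also works under weaker assumptions
  on the category, satisfied for example by the presheaves on any ordinal.
\end{abstract}

\maketitle

\section{Introduction}

An endofunctor $F$ specifies a kind of state-based system, and its terminal coalgebra
collects the behaviours of all systems of that kind. The standard way to reach this
coalgebra goes back to Ad\'amek~\cite{A74}, who treated the dual case, and
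Barr~\cite{Barr93}. One applies $F$ repeatedly to the terminal object, taking limits at limit
ordinals:
\[
  1 \leftarrow F1 \leftarrow FF1 \leftarrow \cdots \leftarrow
  V_\omega \xleftarrow{~m~} FV_\omega \leftarrow FFV_\omega \leftarrow \cdots \leftarrow
  V_{\omega+\omega}.
\]
Worrell~\cite{Worrell05} showed that $V_{\omega+\omega}$ is the terminal coalgebra whenever
$F$ is a finitary set functor. Ad\'amek, Milius, and Moss~\cite[Thm.~4.2]{AMM} (see also the
conference paper~\cite{AMM25}) obtained the same conclusion for finitary endofunctors that
preserve nonempty binary intersections on any \emph{DCC-category}. These categories include
sets, posets, graphs, vector spaces, and nominal sets.

We give a simpler proof of their theorem, with the same hypotheses (Theorem~\ref{T:main}).
It consists of two choices of a minimal element:
\begin{enumerate}
\item A finitely presentable subobject of $V_\omega$ has an image in each $F^n1$. The least
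  of these quotients is monic because the limit projections are jointly monic. It follows
  that $m$ is monic, so the second half of the chain iterates the operator
  $\Phi s = m\cdot Fs$ on subobjects of $V_\omega$.

\item Say that a subobject $s$ \emph{supports} an element $x$ of $V_{\omega+\omega}$ if $x$
  lies in both $s$ and $\Phi s$. Supports are closed under binary intersections, and every
  $V_{\omega+n}$ is one. So a minimal support is contained in $V_{\omega+\omega}$, which
  means that $x$ comes from $FV_{\omega+\omega}$.
\end{enumerate}

The main saving is in the second step. The proof in~\cite{AMM} verifies the universal
property of the $F$-image of a nonempty intersection of an $\omega^\opp$-chain. It
recursively builds a chain of pullbacks together with two cones, one lifting a given cone
and one ensuring that the pullbacks are nonempty. It then inverts a tail of that chain to get
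a third cone, from which the mediating morphism is obtained. The choice of a minimal support
replaces this whole construction, and the intersections involved are nonempty simply because
they contain $x$. In the first step, joint monicity similarly replaces the cone of inverses
and the induction in~\cite[Prop.~3.16]{AMM}. The only results we use without proof are
textbook facts about locally finitely presentable categories.

\subsection*{Related work}
The plan of proving first that $m$ is monic and then treating $V_{\omega+\omega}$ as an
intersection is Worrell's~\cite{Worrell05}. Our first step follows~\cite{AMM} in considering
the images of a finitely presentable subobject, an idea that appears earlier in work of
Ad\'amek and Sousa~\cite[proof of Thm.~3.3]{AS24}.

Least supports are also a known tool. Their connection with preservation of intersections
was studied by Gumm~\cite{Gumm05} for sets and by Wi{\ss}mann et al.~\cite{WMKD19} for general
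categories. Closest to our second step is, again, the proof of~\cite[Thm.~3.3]{AS24}. It
finds, by descent on a numerical grade, the least finitely presentable subobject $s$ such
that a given morphism factorizes through $Fs$, for a finitary $F$ preserving countable limits.
The operator $\Phi$ was used in~\cite{AMM21} to construct initial algebras. Our contribution
is to apply minimal supports directly to $\Phi$, with a notion of support that also takes
care of nonemptiness.

Some assumption on the category is needed: Flynn-Connolly, Basold, and Ford~\cite{FBF26}
show that the theorem fails for abelian groups. Ad\'amek and Sousa~\cite{AS26} investigate
which categories of presheaves are DCC-categories.

\section{Preliminaries}

Throughout, $\A$ is a \emph{locally finitely presentable} category. Thus $\A$ is cocomplete,
and there is a set of finitely presentable objects from which all objects arise as directed
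colimits. Here $Q$ is \emph{finitely presentable} if $\A(Q,-)$ is \emph{finitary}, that is,
preserves directed colimits. We use the standard facts that $\A$ is complete and that each of
its morphisms is a strong epimorphism followed by a monomorphism~\cite[Ch.~1]{AR94}.

\subsection{The Terminal-Coalgebra Chain}
For $F\colon\A\to\A$, this chain has objects $V_i$, indexed by ordinals, and connecting
morphisms $v_{i,j}\colon V_i\to V_j$ for $i\geq j$. It is determined by $V_0=1$,
$V_{i+1}=FV_i$, and $v_{i+1,j+1}=Fv_{i,j}$, together with the requirement that
$(v_{i,j})_{j<i}$ be a limit cone when $i$ is a limit ordinal. It \emph{converges in
$\lambda$ steps} if $v_{\lambda+1,\lambda}$ is invertible. The inverse then makes $V_\lambda$
a terminal coalgebra~\cite{A74}.

We abbreviate
\[
  \ell_n = v_{\omega,n}\colon V_\omega\to V_n, \qquad
  m = v_{\omega+1,\omega}\colon FV_\omega\to V_\omega, \qquad
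  s_i = v_{\omega+i,\omega}\colon V_{\omega+i}\to V_\omega.
\]
The rule $v_{i+1,j+1}=Fv_{i,j}$ yields, for all $n<\omega$ and all ordinals $i$,
\begin{equation}\label{eq:chain}
  \ell_{n+1}\cdot m = F\ell_n
  \qquad\text{and}\qquad
  s_{i+1} = m\cdot Fs_i.
\end{equation}

\subsection{Subobjects and Elements}
Subobjects are denoted by representing monomorphisms, and $s\leq t$ means that $s$
factorizes through $t$. A subobject is \emph{finitely presentable} if its domain is.

\begin{defn}
  \begin{enumerate}
  \item An object is \emph{empty} if it is strictly initial, that is, it is initial and all
    morphisms into it are invertible. A subobject is \emph{nonempty} if its domain is not
    empty.

  \item A functor \emph{preserves nonempty binary intersections} if it preserves the
    pullback of any two subobjects $s,t$ for which $s\cap t$ is nonempty.

  \item An \emph{element} of $X$ is a morphism $x\colon Q\to X$ where $Q$ is finitely
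    presentable and not initial. For a subobject $s$ of $X$, we write $x\in s$ if $x$
    factorizes through $s$.
  \end{enumerate}
\end{defn}

\begin{remark}\label{R:nonempty}
  \begin{enumerate}
  \item If the domain of a morphism is nonempty, then so is its codomain. In particular,
    $x\in s$ implies that $s$ is nonempty.

  \item If $F$ preserves nonempty binary intersections, then $Fs$ is monic for every
    nonempty subobject $s$. Indeed, the pullback of $s$ with itself consists of two
    identities, and hence so does that of $Fs$.
  \end{enumerate}
\end{remark}

The following standard lemma lets us argue with elements.

\begin{lemma}\label{L:elements}
  \begin{enumerate}
  \item A morphism $f\colon X\to Y$ is monic if $f\cdot p=f\cdot p'$ implies $p=p'$ for all
    elements $p,p'\colon Q\to X$.

  \item Subobjects $s,t$ of $X$ satisfy $s\leq t$ if $x\in s$ implies $x\in t$ for all
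    elements $x$ of $X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \begin{enumerate}
  \item Let $f$ merge $g,g'\colon Z\to X$, and take a colimit cocone $c_j\colon C_j\to Z$
    with all $C_j$ finitely presentable. Then $g\cdot c_j=g'\cdot c_j$, trivially if $C_j$ is
    initial and by assumption otherwise. Hence $g=g'$.

  \item Take such a cocone $(c_j)$ for the domain of $s$. The same case distinction gives
    morphisms $d_j$ with $s\cdot c_j=t\cdot d_j$. They form a cocone since $t$ is monic, and
    the induced morphism $d$ satisfies $s=t\cdot d$.\qedhere
  \end{enumerate}
\end{proof}

\section{DCC-Categories}

Strong quotients of an object are represented by strong epimorphisms and ordered as
in~\cite{AMM}: $e\leq e'$ means that $e'=d\cdot e$ for some $d$. So a smaller quotient
identifies less.

\begin{defn}[{\cite[Def.~3.1]{AMM}}]\label{D:DCC}
  The category $\A$ is a \emph{DCC-category} if for each finitely presentable object $B$,
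  \begin{enumerate}
  \item all strong quotients of $B$ are finitely presentable,
  \item $B$ has no infinite strictly descending chain of strong quotients, and
  \item $B$ has no infinite strictly descending chain of subobjects.
  \end{enumerate}
\end{defn}

We use each of these conditions once. The first one enters through the next lemma, which is
also the only place where $F$ needs to be finitary.

\begin{lemma}\label{L:bound}
  Let $F$ be a finitary endofunctor on a DCC-category. Given elements $x\colon Q\to X$ and
  $p,p'\colon Q\to FX$, there is a finitely presentable subobject $b\colon B\monoto X$ such
  that $x\in b$ and both $p$ and $p'$ factorize through $Fb$.
\end{lemma}
\begin{proof}
  Write $X$ as a directed colimit $c_j\colon C_j\to X$ of finitely presentable objects.
  Since $F$ preserves this colimit and $Q$ is finitely presentable, there is one index $j$
  such that $x$ factorizes through $c_j$ and $p,p'$ factorize through $Fc_j$. Write
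  $c_j=b\cdot e$ with $e\colon C_j\epito B$ a strong epimorphism and $b$ monic. Then $B$ is
  finitely presentable by Definition~\ref{D:DCC}(1), and $b$ is as required.
\end{proof}

\section{Convergence in \texorpdfstring{$\omega+\omega$}{omega+omega} Steps}

\begin{theorem}[{Ad\'amek, Milius, and Moss~\cite[Thm.~4.2]{AMM}}]\label{T:main}
  Let $\A$ be a DCC-category. If $F\colon\A\to\A$ is finitary and preserves nonempty binary
  intersections, then its terminal-coalgebra chain converges in $\omega+\omega$ steps.
\end{theorem}
\begin{proof}
  We must invert the connecting morphism
  $w\colon FV_{\omega+\omega}\to V_{\omega+\omega}$. If $V_{\omega+\omega}$ is empty, then $w$
  is invertible by definition. So assume that it is nonempty. Then so is $V_i$ for every
  $i\leq\omega+\omega$.
  \begin{enumerate}
  \item \emph{The morphism $m$ is monic.}
    Let $p,p'\colon Q\to FV_\omega$ be elements with $m\cdot p=m\cdot p'$.
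    Lemma~\ref{L:bound}, applied with $x=m\cdot p$, gives a nonempty finitely presentable
    subobject $b\colon B\monoto V_\omega$ and factorizations $p=Fb\cdot r$ and
    $p'=Fb\cdot r'$.

    Write $\ell_n\cdot b=u_n\cdot e_n$ with $e_n$ a strong epimorphism and $u_n$ monic. Since
    $u_n\cdot e_n=v_{n+1,n}\cdot u_{n+1}\cdot e_{n+1}$, diagonal fill-in shows that
    $e_0\geq e_1\geq\cdots$. By Definition~\ref{D:DCC}(2), this chain has a least member
    $e_k$. Every member of the jointly monic family $(\ell_n\cdot b)_{n<\omega}$ factorizes
    through $e_k$, so $e_k$ is monic. Hence $\ell_k\cdot b$ is a nonempty monomorphism. By
    Remark~\ref{R:nonempty}(2) and~\eqref{eq:chain}, the morphism
    \[
      F(\ell_k\cdot b)=\ell_{k+1}\cdot m\cdot Fb
    \]
    is monic. It merges $r$ and $r'$, so $r=r'$ and $p=p'$. By Lemma~\ref{L:elements}(1), $m$
    is monic.

  \item \emph{Reduction to an inclusion.}
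    Every nonempty subobject $s$ of $V_\omega$ now yields a subobject
    \[
      \Phi s=m\cdot Fs
    \]
    of $V_\omega$. The operator $\Phi$ is monotone. The hypothesis on $F$ and the fact that
    $m$ is monic give
    \begin{equation}\label{eq:meet}
      \Phi(s\cap t)=\Phi s\cap\Phi t
      \qquad\text{whenever $s\cap t$ is nonempty.}
    \end{equation}
    By~\eqref{eq:chain} and induction, $s_0=\id$ and all $s_{n+1}=\Phi s_n$ are monic. The
    limit of a descending chain of subobjects is its intersection, so
    $s_\omega=\bigcap_{n<\omega}s_n$. Moreover,
    $\Phi s_\omega=s_{\omega+1}=s_\omega\cdot w$. Thus $w$ is the inclusion of the subobject
    $\Phi s_\omega$ into $s_\omega$, and it is invertible once we know that
    $s_\omega\leq\Phi s_\omega$.

  \item \emph{The inclusion holds.}
    Let $x\in s_\omega$. Call a subobject $s$ of $V_\omega$ a \emph{support} if
    \[
      x\in s \qquad\text{and}\qquad x\in\Phi s.
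    \]
    (The first condition makes $s$ nonempty, so that $\Phi s$ is defined.) Each $s_n$ is a
    support, since $\Phi s_n=s_{n+1}$. The intersection of two supports contains $x$, and is
    therefore a support by~\eqref{eq:meet}. Finally, every support $s$ contains a finitely
    presentable one: write $x=s\cdot y=m\cdot Fs\cdot p$, and take $s\cdot c$, where $c$ is
    the subobject that Lemma~\ref{L:bound} provides for $y$ and $p=p'$.

    By Definition~\ref{D:DCC}(3), there is a minimal finitely presentable support $b$. For
    every $n$, the support $b\cap s_n$ contains a finitely presentable support, which can
    only be $b$. Thus $b\leq s_n$ for all $n$, that is, $b\leq s_\omega$. Consequently,
    \[
      x\in\Phi b\leq\Phi s_\omega.
    \]
    By Lemma~\ref{L:elements}(2), we have $s_\omega\leq\Phi s_\omega$.\qedhere
  \end{enumerate}
\end{proof}

\subsection{Variation: Finitely Generated Objects}

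The proof uses less than Definition~\ref{D:DCC} provides. Call an object \emph{finitely
generated} if it is a strong quotient of a finitely presentable one; this agrees with the
usual notion~\cite[Prop.~1.69]{AR94}.

\begin{theorem}\label{T:fg}
  Theorem~\ref{T:main} holds for every locally finitely presentable category in which no
  finitely generated object has an infinite strictly descending chain of strong quotients or
  of finitely generated subobjects.
\end{theorem}
\begin{proof}
  Without Definition~\ref{D:DCC}(1), the proof of Lemma~\ref{L:bound} still gives a finitely
  generated subobject. In item~(1) of the preceding proof, the $e_n$ are then strong quotients
  of a finitely generated object, so there is a least one. In item~(3), every support contains
  a finitely generated support, and we choose $b$ minimal among these. Nothing else changes.
\end{proof}

\begin{example}
  The following categories satisfy the assumption of Theorem~\ref{T:fg} without being
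  DCC-categories.
  \begin{enumerate}
  \item The category $\Set^{\alpha^\opp}$ of presheaves on an ordinal $\alpha>\omega$ has
    finitely generated objects that are not finitely presentable~\cite{AS26}, so it violates
    Definition~\ref{D:DCC}(1). We check the chain conditions by an argument from the same
    paper. The subobjects of a representable presheaf are initial segments, and so they are
    well-ordered. Hence a finite coproduct $G$ of representables satisfies the chain
    condition for subobjects. The presheaf $G\times G$ is again such a coproduct, because
    $\alpha$ has binary meets. Passing to kernels shows that $G$ also satisfies the chain
    condition for quotients. Every finitely generated presheaf is a quotient
    $q\colon G\epito P$ of such a $G$. It inherits both conditions, by taking preimages under
    $q$ and by precomposing with $q$, respectively.

  \item Add a new top element $\top$ to the lattice of all subsets of $\mathbb{N}$. The
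    result is an algebraic lattice, hence a locally finitely presentable category, and its
    strong epimorphisms are identities. The finitely generated objects are $\top$ and the
    finite sets, and these contain no infinite strictly descending chain. However, the
    subobjects $\{n,n+1,\ldots\}$ of $\top$ violate Definition~\ref{D:DCC}(3).
  \end{enumerate}
\end{example}

\section{Summary}

We have derived the theorem of Ad\'amek, Milius, and Moss from one application of each of the
two chain conditions. A least quotient shows that, from $V_\omega$ on, the terminal-coalgebra
chain consists of subobjects. A minimal support shows that the intersection of the next
$\omega$ of them is a fixed point. The same argument applies when the chain conditions are
imposed only among finitely generated objects, even if those objects are not finitely
presentable.

\end{document}
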